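# Nonlinear Stability Range of Magnetic Mirror (Topological) Stars in 5D Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spherically symmetric perturbations of finite amplitude of magnetic mirror (topological) stars in 5D Einstein–Maxwell theory. We prove that a star with Schwarzschild mass $m$ and mirror radius $r_b$ is nonlinearly stable if and only if $r_b<4m$. The stable stars also attract large perturbations. Any configuration in the potential well that is lighter than both the unstable star and the extremal black hole stays smooth forever and converges to the stable star. This mass threshold is optimal. For $r_b\ge 4m$, including the marginal case, arbitrarily small perturbations grow without bound. The proofs use a sharp lower bound on the Bondi mass and a maximum principle at the mirror surface.

## 1. Introduction

A compact extra dimension can shrink smoothly to zero size on a sphere of finite radius. When magnetic flux supports this sphere, the result is a static object without horizons or singularities, known as a mirror star [1], a magnetic Kaluza–Klein bubble [2] or a topological star [3].

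Bronnikov, Bolokhov and Skvortsova [1] found numerically that these stars are linearly stable under monopole perturbations for $r_b\lesssim4.004\,m$. The linear threshold $r_b=4m$ is known from a double Wick rotation of the black string problem [2, 4, 5] and from direct mode analyses [6, 7], which also give numerical evidence of nonspherical stability.

Less is known beyond the linear approximation. Stotyn and Mann [2] computed the energy along a one-parameter family of initial data, found a potential well, and compared its height with the mass of the extremal black string. Recently Dima, Melis and Pani [8] evolved individual stars numerically and observed relaxation, migration, expansion and collapse. To our knowledge, nonlinear stability has not been proved. Here we prove it in the exact range, and we find the optimal mass below which all data in the well relax to the star.

We use Christodoulou's characteristic formulation of spherical gravity [9] and the potential-well idea of Payne and Sattinger [10]. One of our two integral identities is of the Bogomolny type familiar in dilaton gravity [11]. Proving convergence by showing that a nonradiating solution is static is a strategy known from nonlinear wave equations [12].

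Section 2 gives the equations and states the result. Section 3 derives the mass inequality, Section 4 treats the evolution, and Section 5 concludes.

## 2. Mirror Stars and Time-Dependent 5D Einstein–Maxwell Fields

### 2.1. Static Solutions

As in the stability analysis of [1], the Maxwell field is $q\sin\theta\,d\theta\wedge d\varphi$, and the metric is spherically symmetric, independent of the fifth coordinate $v$, and has no mixed $v$ components. We take $q>0$, put $Q=\sqrt{4/3}\,q$, and give $v$ the period $2\pi\ell$. The star is

$$ds_5^2=\frac{r-2m}{r}dt^2-\frac{r^2dr^2}{(r-2m)(r-r_b)}-r^2d\Omega^2-\frac{r-r_b}{r}dv^2,\qquad 2mr_b=Q^2,\quad r_b>2m .$$

It is smooth if $\ell^2=4r_b^3/(r_b-2m)$. For given $Q$ and $\ell>4Q$ there are thus a small and a large star [2], with $r_b=a_\mp$ and Einstein-frame masses $M_\mp$, where

$$a_\pm^2=\frac{\ell^2}{8}\Big(1\pm\sqrt{1-16Q^2/\ell^2}\Big),\qquad M_\pm=\frac{a_\pm}{4}+\frac{Q^2}{2a_\pm}.\tag{1}$$

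The small star has $r_b<4m$ and the large one has $r_b>4m$. They merge at $\ell=4Q$. The extremal black hole (black string) with the same charge has mass $3Q/4$.

### 2.2. Reduction to 4D

We write the 4D Einstein-frame metric in Bondi coordinates:

$$ds_5^2=e^{-\xi}\Big[\frac{gW}{R}du^2+2g\,du\,dR-R^2d\Omega^2\Big]-e^{2\xi}dv^2,\qquad r^2=R^2e^{-\xi}.$$

Primes and dots denote $\partial_R$ and $\partial_u$. With $p=R\xi'$ and $h=(R\xi)'$, the field equations are

$$Rg'=\tfrac34p^2g,\qquad W'=g\Big(1-\frac{q^2}{r^2}\Big),\qquad 2R\dot h=(Wp)'-\frac{Q^2g}{2r^2}.\tag{2}$$

The mirror surface is $R=0$. Variables that are regular there are

$$\rho=R^2,\quad \phi=\ln r,\quad P=R\phi'=1-\frac p2,\quad H=(R\phi)'=\ln R+1-\frac h2,\quad G=\frac{gr^6}{R^3}.$$

In these variables $ds_5^2=r^{-4}[GW\,du^2+G\,du\,d\rho-\rho^2dv^2]-r^2d\Omega^2$, and (2) becomes

$$RG'=3P^2G,\qquad W'=R^3GV,\qquad 2R\dot H=(WP)'-R^3GS,\tag{3}$$

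where $V=r^{-6}-q^2r^{-8}$ and $S=r^{-6}-Q^2r^{-8}$. The subscript $c$ will mark values at $R=0$. There is no conical singularity if

$$G_c=4\ell^2W_c.\tag{4}$$

The remaining independent Einstein equation is

$$\dot W-W\dot G/G-6R^2\dot\phi^2+6WP\dot\phi=0.\tag{5}$$

It holds automatically: the left-hand side vanishes at $R=0$ by (4), and its $R$-derivative vanishes by (3) and $dV/d\phi=-6S$.

A solution that is smooth in time and in $\rho\ge0$ gives a smooth 5D metric. To see this, write the square bracket above as $\alpha^2dT^2-\beta^2d\rho^2-\rho^2dv^2$, where $\beta^2=G/4W$. The field equations give

$$(\ln\alpha\beta)_\rho=6\rho\Big(\phi_\rho^2+\frac{\beta^2}{\alpha^2}\phi_T^2\Big),\qquad \Big(\frac\alpha\beta\Big)_\rho=2\rho\alpha\beta V,\qquad \Big(\frac{\rho\alpha}{\beta}\phi_\rho\Big)_\rho=\rho\Big(\frac\beta\alpha\phi_T\Big)_T+\rho\alpha\beta S .$$

These equations determine the Taylor series in $\rho$ from the values at $\rho=0$, and they are invariant under $\rho\to-\rho$. Hence $\alpha,\beta,\phi$ are smooth in $(T,\rho^2)$, and $\beta_c=\ell$ by (4).

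### 2.3. Initial Data and the Main Result

The free data on a light cone $u=\text{const}$ consist of one function $\phi(R)$. Equations (3) and (4) then fix $G$ and $W$ up to a common positive factor, which reflects the choice of time. We call the data *regular* if $\phi$ is smooth in $\rho\ge0$, if $W>0$ (ingoing rays converge), and if, in a fixed unit of length,

$$\mathcal N=\sup_{R\le1}\big(|H|+|H'|\big)+\sup_{R\ge1}\big(R^2|h|+R^3|h'|\big)<\infty .$$

No smallness is assumed. At infinity, $\xi,p=O(R^{-1})$ and $g'=O(R^{-3})$. Unless stated otherwise we use Bondi time, for which $g(\infty)=1$. Define

$$a=\int_0^\infty gp^2dR=\frac43\int_0^\infty(1-g)\,dR,\qquad J=\int_0^\infty\frac{g}{r^2}\,dR .$$

We call $a$ the *size* of the configuration. For a static star it equals $r_b$. By (2), the Bondi mass $M=\frac12\lim_{R\to\infty}(R-W/g)$ satisfies

$$2M=\lim_{R\to\infty}(R-W)=\tfrac34(a+Q^2J)-W_c.\tag{6}$$

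The distance from a static star, marked by an asterisk, is

$$d=\sup_{R\ge0}\big(|\phi-\phi_*|+|P-P_*|+|\ln(G/G_*)|+|\ln(W/W_*)|\big).$$

**Theorem.** *Consider regular data at $u=0$ with mass $M$ and size $a$.*

1. *Let $\ell>4Q$, $a\le a_+$ and $M<\min(M_+,3Q/4)$. Then the solution exists and is smooth for all $u\ge0$, and it converges to the small star: $d(u)\to0$ and $M(u)\to M_-$.*
2. *Let $\ell\ge4Q$, $a>a_+$ and $M<M_+$. Then $a(u)$ and the distance from either star are unbounded on the maximal interval of existence.*
3. *Statement 1 is false if $\min(M_+,3Q/4)$ is replaced by any larger number.*

We call a star *nonlinearly stable* if, for all $N,\epsilon>0$, regular data with $\mathcal N\le N$ and sufficiently small $d$ give a global solution with $d(u)<\epsilon$ at all times.

**Corollary.** *A mirror star is nonlinearly stable if and only if $r_b<4m$. In this range it is also asymptotically stable.*

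## 3. A Sharp Mass Inequality

We show that all regular data obey

$$M\ge\mathcal M(a):=\frac38\Big(a+\frac{Q^2}{a}\Big)-\frac{a^3}{2\ell^2}.\tag{7}$$

First, take a constant $\sigma>0$ and put $z=3\sigma/(4r)$ and $F_\sigma=Rg(1-z)^2$. Using (2) and $Rz'=z(p/2-1)$, we find

$$F_\sigma'=g\Big(1-\frac{3\sigma^2}{4r^2}\Big)+\frac34g\Big[(1-z)p-\frac{2z}{3}\Big]^2.\tag{8}$$

Since $F_\sigma(0)=0$ and $F_\sigma=R-3\sigma/2+o(1)$ at infinity, integration gives

$$a+\sigma^2J=2\sigma+\int_0^\infty g\Big[(1-z)p-\frac{2z}3\Big]^2dR .\tag{9}$$

The choice $\sigma=a$ yields $J\ge1/a$.

Second, take $0<\kappa<G_c$. Since $G$ is nondecreasing, the equation $x^3(4-3x)=\kappa/G$ defines a function $x(R)\in(0,1)$. It satisfies $Rx'=-P^2x(4-3x)/[4(1-x)]$, and therefore

$$gp^2-(Rgx)'=\frac{g\,[(4-3x)p-2x]^2}{16(1-x)}\ge0 .$$

At infinity $G/R^3\to1$, so $Rgx\to(\kappa/4)^{1/3}$. Integrating and letting $\kappa\to G_c$, we obtain $G_c\le4a^3$, that is, $W_c\le a^3/\ell^2$. Inserting both bounds into (6) proves (7).

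Equality in (7) requires the integrand of (9) to vanish for $\sigma=a$. This means $(4r-3a)P=4(r-a)$, so $r^3(r-a)/R^4$ is constant. Since $r/R\to1$, the profile belongs to the family

$$R^4=r^3(r-b),\qquad b=\text{const}>0.\tag{10}$$

Conversely, (10) gives $g=dr/dR$, $a=b$, $J=1/b$ and $G_c=4b^3$, so that $M=\mathcal M(b)$. The static stars are the profiles with $b=a_\pm$.

The function $\mathcal M$ strictly decreases on $(0,a_-]$, increases on $[a_-,a_+]$ and decreases on $[a_+,\infty)$. Its critical values are $\mathcal M(a_\pm)=M_\pm$.

We also need a lower bound on $W$. By (8), $F_Q-W$ is nondecreasing, and its limit is $2M-3Q/2$. Hence $W\ge3Q/2-2M$. Moreover, (2) and (6) give $W\ge W_c-q^2J=3a/4-2M$. Thus, at every radius,

$$W\ge\max(3Q/2,\ 3a/4)-2M.\tag{11}$$

## 4. The Nonlinear Stability Problem

### 4.1. General Consideration

Let $f=W/R$. The derivative along ingoing light rays is $D=\partial_u-\frac12f\partial_R=\partial_u-W\partial_\rho$. Equations (3) and (5) give

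$$D(W/G)=6R^2(D\phi)^2/G-W_\rho\,W/G,$$

so the condition $W>0$ is preserved.

Away from the mirror surface we use the following consequences of (2):

$$Dh=\tfrac12f'(h-\xi)-\frac{Q^2ge^\xi}{4R^3},\qquad Dh'=f'h'+\frac p2\Big(f''-\frac{f'}R\Big)-\Big(\frac{Q^2ge^\xi}{4R^3}\Big)'.\tag{12}$$

Here $R^2f'=RW'-W$ and $(R^2f')'=RW''$.

Near the mirror surface, let a subscript $j$ on $H$, $\phi$, $W$ denote $\partial_\rho^j$. Equations (3) read

$$DH=-W\phi_1+\rho B,\quad B=\tfrac12G(VP-S),\qquad W_1=\tfrac12\rho GV,\qquad(\ln G)_\rho=6\rho\phi_1^2=3P\phi_1.\tag{13}$$

Here $P=H-\phi$, and

$$H_j=2\rho\phi_{j+1}+(2j+1)\phi_j,\qquad \phi_j(\rho)=\int_0^1s^{2j}H_j(s^2\rho)\,ds .$$

For $j\ge1$ put $y_j=\sqrt\rho\,H_j$, so that $H'=2y_1$. Let $Y_j(u)$ be the supremum of $|y_j|$ over the interval $[0,\rho_{\max}]$ under consideration. The integral formula gives $\sqrt\rho\,|\phi_j|\le Y_j/(2j)$. Differentiating (13), we obtain

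$$Dy_j=-\frac W\rho\Big[y_j-\big(j+\tfrac12\big)\sqrt\rho\,\phi_j\Big]+\sqrt\rho\,E_j,$$

$$E_j=\sum_{i=1}^j\binom jiW_i\,(H_{j+1-i}-\phi_{j+1-i})+\partial_\rho^j(\rho B).$$

Because $(j+\frac12)/(2j)\le\frac34$, the singular term damps the maximum of $|y_j|$.

**Maximum principle.** Consider a region bounded by two cones, by $\rho=0$, and by either an ingoing ray or a line $\rho=\text{const}$. Suppose $e^{-\Lambda u}|y_j|$ attains a positive maximum at a point that lies neither on the initial cone nor on that line. Its derivative along $D$ is nonnegative there, so at that point

$$\Big(\Lambda+\frac{W}{4\rho}\Big)Y_j\le\sqrt\rho\,|E_j|.\tag{14}$$

### 4.2. Local Existence and Mass Loss

**Lemma.** *Regular data determine a unique smooth solution with $\mathcal N$ locally bounded in time. It can be continued as long as $\mathcal N$ stays bounded.*

*Proof.* We use the time $\tau$ for which $W_c=1$. On bounded intervals of $\rho$,

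$$\sqrt\rho\,|E_j|\le C(1+Y_j),\tag{15}$$

where $C$ depends on $\sup|H|$ and on $Y_i$ with $i\le\max(1,j-1)$. Indeed, for $j\ge2$, derivatives of $H,\phi$ of order at most $j-2$ are bounded, those of order $j-1$ are $O(\rho^{-1/2})$, and those of order $j$ enter linearly. By (13), a product of two unbounded factors always carries an extra factor $\rho$. The case $j=1$ is immediate from (13).

Taking $\Lambda=2C$ in (14), we see inductively that bounds on $H$ and $Y_1$ control all higher derivatives on finite time intervals, inside any ingoing ray. The difference of two solutions obeys (13) and the equation for $y_1$ with errors linear in the suprema of the differences of $H$ and $y_1$. The same argument and Gronwall's inequality therefore give uniqueness.

To construct a solution on $\rho\le L$, write (13) as

$$\partial_\tau H=(H_1-\phi_1)+(W-1)H_1+Z,\qquad Z=\rho\Big[B-\frac{(W-1)P}{2\rho^2}\Big].$$

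Since $(W-1)/\rho^2=\frac12\int_0^1s\,(GV)(s\rho)\,ds$, the derivative $\partial_\rho^jZ$ also obeys the bound (15). Modify the data so that $H$ is constant at large $\rho$, and choose a smooth cutoff $\chi$ equal to 1 on $[0,L]$.

The linear equation $\partial_\tau H=H_1-\phi_1$ is solvable for polynomial data, because its right-hand side lowers the degree. By (14) with $E_j=0$, its flow does not increase any $Y_j$ on triangles $\rho+\tau\le\text{const}$. Polynomial approximation then defines this flow for all smooth data.

Now take time steps of length $\epsilon$. In each step, replace $H(\rho)$ by $H\big(\rho+\epsilon\chi\cdot(W-1)\big)+\epsilon\chi Z$, and then apply the linear flow for time $\epsilon$. One step increases $\|H\|_j=|H(1)|+\sum_{i\le j}Y_i$ by at most $\epsilon C(1+\|H\|_j)$, where $C$ depends on $\|H\|_{\max(1,j-1)}$. All these norms are therefore bounded on a common time interval. By the Arzelà–Ascoli theorem, a subsequence converges as $\epsilon\to0$ to a smooth solution on $\rho\le L$. We restrict it to the inside of the ingoing ray from $\rho=L$.

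It remains to show that the existence time does not depend on $L$. For $R\ge1$, with constants depending only on $\mathcal N$,

$$\xi,p=O(R^{-1}),\qquad g,f=O(1),\qquad f'=O(R^{-2}),\qquad g',W'',f''=O(R^{-3}).$$

By (12), $D(R^2h)$ and $D(R^3h')$ are then bounded. For $R\le1$ we use (14) and (15), with the boundary values at $R=1$ just estimated. For small $\tau$ this gives

$$\mathcal N(\tau)\le C_0(1+\mathcal N(0))+\tau\,C(\sup\mathcal N),$$

with constants independent of $L$. The existence time thus depends only on $\mathcal N(0)$, and we can let $L\to\infty$. ∎

We return to Bondi time, $du=g(\tau,\infty)\,d\tau$. Let $\Sigma=\lim_{R\to\infty}R\xi=\int_0^\infty h\,dR$. By (12), $\dot h=O(R^{-3})$, so $R\dot\xi\to\dot\Sigma$. Equation (5) is equivalent to $g\,\partial_u(W/g)=\frac32(R^2\dot\xi^2-Wp\dot\xi)$. Letting $R\to\infty$ gives

$$\dot M=-\tfrac34\dot\Sigma^2.\tag{16}$$

Also, $a(u)$ is continuous, by dominated convergence.

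### 4.3. Global Regularity

**Proposition.** *Suppose that $a\le A$ and $W\ge\delta>0$ throughout the maximal interval of existence. Then the solution is global, $\mathcal N(u)$ is bounded, and the solution converges in the distance $d$ to one of the stars (1).*

We prove the bounds here and the convergence in Section 4.4. The constants depend only on $A,\delta,Q,\ell$ and a bound on $\mathcal N(0)$.

**Metric coefficients.** Since $g$ is nondecreasing, $R(1-g)\le3A/4$. Put $R_1=\max(1,3A/2)$. For $R\ge R_1$ we have $g\ge1/2$, and the Cauchy–Schwarz inequality gives $|\xi|\le\sqrt{2A/R}$. Hence $G(R_1)\le C$, while $G_c\ge4\ell^2\delta$. By (3), $\int_0^{R_1}P^2dR/R\le C$, and so

$$|\phi|\le C\big(1+|\ln R|^{1/2}\big)\qquad(R\le R_1).\tag{17}$$

Thus every power of $r$ grows more slowly than any negative power of $R$ as $R\to0$. It follows from (2) and (3) that $R-W$ and $RW'-W$ are bounded. Consequently

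$$C^{-1}(1+R)\le W\le C(1+R),\qquad |f'|\le CR^{-2}.$$

In particular, every ingoing ray, followed into the past, reaches the initial cone at a larger radius. Along such a ray, $d/dR=-(2/f)D$.

**The outer region.** For $R\ge R_1$, (12) gives $|dh/dR|\le CR^{-2}|h|+CR^{-5/2}$ along the rays. Gronwall's inequality yields $|h|\le CR^{-3/2}$. Then $R\xi$ is bounded, and repeating the estimate gives $|h|\le CR^{-2}$.

Hence $p=O(R^{-1})$ and $g',f''=O(R^{-3})$. The second equation (12) now gives $|h'|\le CR^{-3}$. On each interval $[\epsilon,R_1]$, the same two equations bound first $h$ and then $h'$, with constants that depend also on $\epsilon$ but not on $u$.

**The mirror surface.** Along a ray, (13) is equivalent to

$$\frac{d}{dR}\frac HR=-\frac{\phi}{R^2}-\frac{2R^2B}{W}.$$

By (17), $|B|\le CR^{-1/2}(1+|H|)$ for $R\le R_1$. Gronwall's inequality for $H/R$ therefore gives $|H|+|P|\le C(1+|\ln R|)$.

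Insert these bounds into $E_1=W_1(H_1-\phi_1)+B+\rho B_\rho$ and use $(\ln G)_\rho=3P\phi_1$. We obtain

$$\sqrt\rho\,|E_1|\le C_1(1+Y_1),$$

where now $C_1$ does not depend on $Y_1$. Choose $\epsilon<R_1$ with $\delta/(4\epsilon^2)\ge2C_1$, and apply (14) with $\Lambda=0$ in the region $R\le\epsilon$. The maximum of $|y_1|$ is either at most 1 or is attained at $u=0$ or at $R=\epsilon$. In each case it is bounded independently of time.

Thus $\mathcal N(u)\le C$. Since $d\tau=W_c\,du$ and $\delta\le W_c\le A^3/\ell^2$, the Lemma shows that the solution exists for all $u\ge0$.

### 4.4. Late-Time Behavior

We use the following compactness property. Any sequence of profiles with $\mathcal N\le C$ and $W\ge\delta$ has a subsequence along which $H$ converges locally uniformly. We have $P=O(R)$ at the mirror surface and $\xi,p=O(R^{-1})$ at infinity, uniformly along the sequence. Hence $\phi,P,\ln G,\ln W$ converge uniformly on $[0,\infty)$, and $a,J,M$ converge as well.

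**Time dependence dies out.** By (7), $M$ is bounded below. Hence, by (16), $M(u)$ converges and $\dot\Sigma\in L^2$. Fix $s>0$ and write $\Delta X=X(u+s,R)-X(u,R)$. Then $\Delta M\to0$ and $\Delta\Sigma\to0$ as $u\to\infty$. Define

$$\eta(R)=\limsup_{u\to\infty}|\Delta h|,\qquad k(R)=\sup_{\tilde R\ge R}\tilde R^2\eta(\tilde R).$$

The function $k$ is nonincreasing and finite for $R>0$. All coefficients can be recovered by integration from infinity:

$$R\xi=\Sigma-\int_R^\infty h\,d\tilde R,\qquad \ln g=-\frac34\int_R^\infty\frac{p^2}{\tilde R}\,d\tilde R,\qquad W=R-2M+\int_R^\infty\Big(1-g+\frac{q^2g}{r^2}\Big)d\tilde R .$$

Fix any $\epsilon>0$. For $R\ge\epsilon$, Fatou's lemma gives the following bounds on the upper limits as $u\to\infty$:

$$|\Delta\xi|,|\Delta p|,|\Delta W|\le\frac{Ck}{R^2},\qquad|\Delta g|,|\Delta W'|,|\Delta f|\le\frac{Ck}{R^3},\qquad|\Delta f'|\le\frac{Ck}{R^4}.$$

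By (12), $D\Delta h$ equals $\frac12\Delta f\,h'(u+s,R)$ plus the increment of the right-hand side of the first equation. Hence $\limsup|D\Delta h|\le CkR^{-4}$.

Integrate along the ray between radii $R_2$ and $R$, which takes a bounded time. Let first $u\to\infty$ and then $R_2\to\infty$. This gives $\eta(R)\le C\int_R^\infty k\tilde R^{-4}d\tilde R$, and therefore

$$k(R)\le C\int_R^\infty k(\tilde R)\,\tilde R^{-2}d\tilde R .$$

Gronwall's inequality forces $k\equiv0$.

Now let the profiles at times $u_n\to\infty$ converge. Since $k\equiv0$, the profiles at $u_n+s$ converge to the same limit for each $s$. Integrating the last equation (3) over $[u_n,u_n+1]\times[0,R]$, we find that the limit satisfies the static equation

$$WP=\int_0^R\tilde R^3GS\,d\tilde R.\tag{18}$$

It also satisfies the first two equations (3) and condition (4).

**The limit is a star.** Equation (18), the first two equations (3) and $\phi'=P/R$ form a Volterra system with $P=O(R^4)$. Its solution is uniquely determined by $r_c,G_c,W_c$. If $r_c=Q$, then $r\equiv Q$. If $r_c<Q$, then (18) gives $P<0$ as long as $r<Q$, hence for all $R>0$. Both cases contradict $r\to\infty$, so $r_c>Q$.

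Take the static star with $r_b=r_c$ and $2m=Q^2/r_c$. The static equations are invariant under

$$\phi(R),\ G(R),\ W(R)\ \longmapsto\ \phi(c_1R),\ c_2c_1^4G(c_1R),\ c_2W(c_1R),$$

and these rescalings produce all positive values of $G_c$ and $W_c$. By uniqueness, the limit is such a rescaled star. The conditions $r/R\to1$ and $g\to1$ give $c_1=c_2=1$, and (4) gives $r_b=a_\pm$.

Every limit point of the solution is thus one of the stars (1). Since $a(u)$ is continuous, only one of them occurs. This proves the Proposition. ∎

### 4.5. Stable and Unstable Stars

**Proof of statement 1.** By (7) and (16),

$$\mathcal M(a(u))\le M(0)<\mathcal M(a_+).\tag{19}$$

The continuous function $a(u)$ therefore never equals $a_+$, and so $a(u)<a_+$. By (11), $W\ge3Q/2-2M(0)>0$. The Proposition applies. The limit has mass less than $M_+$, so it is the small star.

**Proof of statement 2.** Now (19) keeps $a(u)$ above a constant larger than $a_+$. By (1), $2M_+\le3Q/2$ if $a_+\le2Q$, and $2M_+\le3a_+/4$ if $a_+\ge2Q$. In both cases (11) gives $W\ge2(M_+-M(0))>0$.

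If $a(u)$ were bounded, the Proposition would give $a(u)\to a_-$ or $a(u)\to a_+$, which is impossible. Thus $a$ is unbounded. By (11), so are $W_c$ and $d$.

**Proof of the Corollary.** Let $r_b\ge4m$, so that $r_b=a_+$. The profiles (10) with $b>a_+$ are regular and have $a=b$ and $M=\mathcal M(b)<M_+$. As $b\to a_+$ they approach the star with $\mathcal N$ bounded. Statement 2 shows that the star is unstable.

Let $r_b<4m$, so that $r_b=a_-\in(Q,\sqrt2Q)$. Then $M_-<\min(M_+,3Q/4)$. Take any sequence of data with $\mathcal N\le N$ and $d\to0$. Their masses tend to $M_-$ and their sizes to $a_-$. Eventually, therefore, statement 1 applies with common constants $A$ and $\delta$. These solutions converge to the star and obey a common bound on $\mathcal N(u)$.

Suppose they had $d\ge\epsilon$ at some times $u_n$. By compactness, a subsequence of these profiles converges to one with $M\le M_-$ and $a\le a_+$. Section 3 applies to this limit, since it uses only one derivative of $\phi$. It follows that $a=a_-$ and that equality holds in (7). The limit is then the star itself, which contradicts $d\ge\epsilon$. ∎

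### 4.6. Optimality of the Mass Threshold

It remains to prove statement 3. If $M_+\le3Q/4$, the large star is the required example. Otherwise, we construct data with $a<a_+$ and $M$ arbitrarily close to $3Q/4$ that develop trapped surfaces. The construction is in the spirit of the horizon gluing of Kehle and Unger [13].

Choose $r_h>Q$, and put $b=Q^2/r_h$ and $R_h^4=r_h^3(r_h-b)$. For $R\ge R_h$ take the profile (10), which describes the exterior of a black hole with horizon radius $r_h$.

For $R\le R_h$ use a parameter $\lambda\in[0,1]$ with $G\rho_\lambda=\text{const}$. The first equation (3) becomes $\rho_{\lambda\lambda}=-6\rho\phi_\lambda^2$. Set

$$\phi=\ln r_h+\gamma\psi(\lambda),\qquad\rho(0)=0,\quad\rho(1)=R_h^2,$$

where $\psi\ge0$ is a nonzero smooth function supported in $(0,1)$. By Sturm comparison, there is a smallest $\gamma_*>0$ for which $\rho_\lambda$ has a zero on $[0,1]$. By concavity, $\rho_\lambda(1)=0$ for this value.

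For $0<\gamma<\gamma_*$ we obtain data with $W>0$, because $r>q$ everywhere. We smooth the corner in a thin layer just outside $R_h$, which changes $M$ and $a$ arbitrarily little. Concavity gives $\rho_\lambda\ge R_h^2-\rho$. Hence, as $\gamma\to\gamma_*$, the ratio $G(R)/G(R_h)=\rho_\lambda(1)/\rho_\lambda$ tends to zero at each $R<R_h$. By (6),

$$M\to\frac{r_h}2+\frac b4,\qquad a\to\frac{4r_h-b}{3}.$$

As $r_h\to Q$, these values approach $3Q/4$ and $Q<a_+$.

Now extend $\lambda$ as a null coordinate, constant along ingoing rays, and use the time $\tau$. The functions $\Phi=(\rho,\phi,\ln\omega)$, with $\omega=G\rho_\lambda$, satisfy a system of the form $\Phi_{\tau\lambda}=K(\Phi)(\Phi_\tau,\Phi_\lambda)+U(\Phi)$, where $K$ is bilinear. In particular,

$$\rho_\tau=-W,\qquad\rho_{\tau\lambda}=-\tfrac12\rho\,\omega V .$$

For such systems, smooth data on two intersecting null segments determine a unique solution in a thin rectangle along the whole outgoing segment, depending continuously on the data (see [13, 14]). We take the ingoing segment near the mirror surface, where the data as functions of $\rho$ do not depend on $\gamma$.

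This problem remains regular at $\gamma=\gamma_*$. At $(\tau,\lambda)=(0,1)$ it has $\rho_\tau<0$, $\rho_\lambda=0$ and $\rho_{\tau\lambda}<0$. Hence $\rho_\tau$ and $\rho_\lambda$ are both negative at $(\tau,1)$ for small $\tau>0$. By continuity, this persists for $\gamma$ slightly below $\gamma_*$.

The area of the symmetry orbits $S^2\times S^1$ is proportional to $\rho$, so these orbits are trapped. This cannot happen for the solutions of statement 1, in which $\rho$ increases along every outgoing ray. The Theorem is proved. ∎

## 5. Concluding Remarks

In the parameters of [1], the nonlinear stability range of magnetic mirror stars is exactly

$$1<\frac{q^2}{3m^2}<2 .$$

The value $r_b\approx4.004\,m$ found in [1] can be traced to the finite numerical interval. The regular static solution of the linear equation used there is

$$X=\frac{r_b(r_b-2m)-2(r_b-4m)(r-r_b)}{4r-3r_b}.$$

It vanishes at infinity only for $r_b=4m$, whereas it vanishes at the cutoff $r-r_b=10^3m$ for $r_b\approx4.004\,m$.

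Inequality (7) extends the potential-well picture of [2] from one family of data to all regular data in our class. The obstacle to relaxation is the large star for $\ell\le8Q/\sqrt3$, and gravitational collapse for larger $\ell$. The Theorem also proves, in a definite range, the migration seen numerically in [8]. Take an unstable star with $4m<r_b\le8m$ and deform it to a profile (10) with $a_-<b<r_b$. It then settles to the small star, and the radiated mass tends to $M_+-M_-$ as $b\to r_b$.

We have not obtained decay rates. Perturbations that break spherical symmetry, depend on $v$, or excite the quasiscalar component $A_5$ are not covered, and we make no claim about their nonlinear behavior.
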